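\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Private Testing of Composite Hypotheses in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
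The sample complexity of differentially private testing is understood for simple hypotheses and for a list of specific composite problems. We characterize it for \emph{arbitrary} composite hypotheses in broad classes of models, in terms of the error probabilities achievable without privacy. For identity testing, the characterization is tight up to one logarithm whenever the $L_1$ and $L_2$ norms are comparable on the span of the likelihood ratios. In particular, any $n$-sample test can then be replaced by an $\eps$-differentially private test with $O(n\log n+\sqrt n/\eps)$ samples, regardless of the dimension. The norm condition is necessary for such a bound, and it follows that in a linear model privacy is cheap against all composite alternatives exactly when it is cheap against all simple ones. We also treat composite null hypotheses, covering every testing problem about small polynomial tilts of a log-concave measure, about balanced product distributions, and about balanced Bayesian networks or rapidly mixing Markov random fields on a known graph of bounded degree.
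\end{abstract}

\section{Introduction}

How many more samples does a hypothesis test need if it must be differentially private~\cite{DMNS06}? For two fixed distributions the answer is known up to constants~\cite{CKMSU19}. Most questions about high-dimensional data, however, involve \emph{composite} hypotheses: that a mean is nonzero, that some variables interact, that a population is a mixture.

Canonne, Kamath, McMillan, Ullman, and Zakynthinou~\cite{CKMUZ20} studied two such problems, testing the mean of a Gaussian and testing uniformity of a product distribution. They showed that privacy can cost far less than generic methods suggest. Narayanan~\cite{Nar22} then found the optimal sample complexity for these problems, up to logarithmic factors. Both works analyze one explicit quadratic statistic, and they leave open how far the phenomenon extends. We address two general questions.
\begin{enumerate}
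\item In which models is privacy cheap for \emph{every} composite alternative?
\item In those models, what is the private sample complexity of a given problem?
\end{enumerate}
We find that the first question is decided by simple alternatives, and that the second reduces to a non-private question about testing with high confidence.

\subsection{Background: Private Hypothesis Testing}

Let $\cH_0,\cH_1$ be sets of distributions on a domain $\cX$, and let $\eps\in(0,1]$. A tester receives i.i.d.\ samples from some $Q\in\cH_b$ and must output $b$ with probability at least $2/3$. We write $\SC$ for the least number of samples that suffices, and $\SC_\eps$ for the least number that suffices for an $\eps$-differentially private tester. Privacy is required on all datasets. The sample-and-aggregate method~\cite{NRS07} gives $\SC_\eps=O(\SC/\eps)$, which cannot be improved in general.

Call a pair $(m,t)$ with $1\le t\le m$ \emph{achievable} if some non-private $m$-sample test errs with probability at most $e^{-t}$ under every distribution in $\cH_0\cup\cH_1$. Our benchmark is
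\begin{equation}\label{eq:nstar}
n^*=\inf\Big\{\,m+\frac1\eps\sqrt{\frac mt}\ :\ (m,t)\text{ is achievable}\Big\}.
\end{equation}
Since $(\SC,1)$ is achievable, $n^*\le \SC+\sqrt{\SC}/\eps$. A short concentration argument shows that $\SC_\eps\ge n^*/6$ for every problem (Theorem~\ref{thm:lower}). Our work is in the matching upper bounds.

\subsection{Our Results}

\subsubsection{Identity Testing}

In identity testing, $\cH_0=\{P\}$ and $\cH_1=\cQ$ is arbitrary. For a finite-dimensional space $V\subset L_2(P)$ of mean-zero functions, let $\cM_V$ be the set of distributions with density $1+v$ with respect to $P$, where $v\in V$. For $\kappa\ge1$, we call $V$ \emph{$\kappa$-flat} if
\[
\|v\|_{L_2(P)}\le\kappa\,\|v\|_{L_1(P)}\qquad\text{for all }v\in V .
\]
Equivalently, $\chi^2(Q\|P)\le\kappa^2\|Q-P\|_1^2$ on the linear span of the model.

\begin{theorem}\label{thm:intro-main}
If $V$ is $\kappa$-flat, then for every alternative $\cQ\subseteq\cM_V$,
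\[
n^*/6\ \le\ \SC_\eps\ \le\ O\big(\kappa^2\,n^*\log(2\kappa n^*)\big).
\]
Moreover,
\[
\SC_\eps=\underbrace{O\big(\kappa^2\,\SC\,\log(2\kappa\,\SC)\big)}_{\text{independent of }\eps}+\underbrace{O\big(\kappa\sqrt{\SC}/\eps\big)}_{\text{overhead for privacy}} .
\]
\end{theorem}

The bounds involve neither the dimension of $V$ nor the size of the domain, and nothing is assumed about the shape of $\cQ$ or the form of the non-private test. For constant $\kappa$, privacy costs only a logarithmic factor whenever $\eps\ge1/\sqrt{\SC}$. The full statement, Theorem~\ref{thm:main}, needs the densities only to be close to $1+V$.

Flatness is also necessary for the second bound, already for simple alternatives. This answers our first question for linear models.

\begin{theorem}\label{thm:intro-iff}
Let $\cX$ be finite, $P$ have full support, and $V$ be any space of mean-zero functions. Suppose that $\SC_\eps\le K(\SC+\sqrt{\SC}/\eps)$ for all $\eps\in(0,1]$ and all \emph{simple} alternatives in $\cM_V\setminus\{P\}$, where $K\ge1$. Then $V$ is $O(K)$-flat. Hence every \emph{composite} alternative in $\cM_V$ satisfies
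$\SC_\eps=O\big(K^2\,\SC\log(2K\,\SC)+K\sqrt{\SC}/\eps\big)$.
\end{theorem}

As an illustration, let $V$ be $O(1)$-flat of dimension $D$, and let $\cQ$ consist of all $Q\in\cM_V$ with $\|Q-P\|_1\ge\alpha$. We show in Corollary~\ref{cor:rate} that
\begin{equation}\label{eq:rate}
\SC_\eps=\tilde O\Big(\frac{D^{1/2}}{\alpha^2}+\frac{D^{1/3}}{\alpha^{4/3}\eps^{2/3}}+\frac1{\alpha\eps}\Big).
\end{equation}
This is the rate that Narayanan proved optimal for Gaussians, but flat models need not resemble Gaussians. By Kashin's theorem~\cite{Kas77}, a random subspace of $\R^k$ of dimension $\lceil k/2\rceil$ is $O(1)$-flat under the uniform measure. So \eqref{eq:rate} holds for testing uniformity of distributions on $[k]$ that obey $\lfloor k/2\rfloor$ random linear constraints. Without the constraints, an extra term $k^{1/2}/(\alpha\eps^{1/2})$ is unavoidable~\cite{ASZ18}. On such a subspace no $L_p$ norm with $p>2$ is comparable to the $L_2$ norm.

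\subsubsection{Composite Null Hypotheses}

When both hypotheses are composite, we prove the analogous bound under a higher-moment condition (Theorem~\ref{thm:composite}). Here is a consequence. Let $P$ be a log-concave distribution on $\R^d$ or the uniform distribution on $\{\pm1\}^d$. An \emph{$(\ell,\alpha)$-tilt} of $P$ is a distribution with density $e^f$ with respect to $P$, where $f$ is a polynomial of degree at most $\ell$ and $\E_Pe^{|f|/\alpha}\le2$.

\begin{theorem}\label{thm:intro-tilts}
For every $\ell\ge1$ and $\zeta\in(0,1]$ there are $\alpha,C>0$, independent of $d$ and $P$, with the following property. If $\cH_0,\cH_1$ are any sets of mixtures of $(\ell,\alpha)$-tilts of $P$, then $n^*/6\le\SC_\eps\le C\,(n^*)^{1+\zeta}$.
\end{theorem}

Examples of tilts are the Gaussians $N(\mu,\Sigma)$ with $\|\mu\|_2+\|\Sigma-I\|_F$ below a small constant, and the Ising models on unknown graphs whose parameter vector has small constant Euclidean norm.

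\subsubsection{Product Distributions and Graphical Models}

For the next models, the hypotheses need not lie near any fixed distribution. Fix constants $\tau,\rho>0$ and $\ell\ge1$, and consider three families on $\{\pm1\}^d$.
\begin{enumerate}
\item[(a)] Product distributions in which each coordinate takes each value with probability at least $\tau$.
\item[(b)] Bayesian networks on a known graph of in-degree at most $\ell$, with all conditional probabilities at least $\tau$.
\item[(c)] Markov random fields on a known graph of degree at most $\ell$, with all single-site conditional probabilities at least $\tau$, whose Glauber dynamics has log-Sobolev constant at least $\rho$.
\end{enumerate}

\begin{theorem}\label{thm:intro-graph}
For any two subsets $\cH_0,\cH_1$ of family (a), we have $n^*/6\le\SC_\eps\le O(n^*\log^2(2n^*))$. For any two subsets of family (b), or of family (c), we have $n^*/6\le\SC_\eps\le O(n^*\log^4(2dn^*))$. The constants depend only on $\tau,\rho,\ell$.
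\end{theorem}

All of our testers satisfy pure differential privacy. The results concern sample complexity only: the testers are not computationally efficient.

\subsubsection{Useful Tools Beyond Privacy}
\begin{itemize}
\item A statistic that is insensitive to inserting a \emph{random} point into any dataset agrees, with high probability, with a statistic of low \emph{global} sensitivity (Theorem~\ref{thm:typical}).
\item In a flat model, any test with error $e^{-t}$ on $m$ samples yields a test on $\tilde O(\kappa^2m)$ samples that tolerates adaptive corruption of an $\Omega(\kappa^{-1}\sqrt{t/m})$ fraction of them. This is Algorithm~\ref{alg:main} without its noise.
\end{itemize}

\subsection{Techniques}

\paragraph{First Attempts.} The plan of~\cite{CKMUZ20} is to bound the sensitivity of a statistic on a set of typical datasets, and then take a Lipschitz extension. Two things go wrong for a general problem. First, the given test may be sensitive even on typical data. In the Kashin example, the natural quadratic statistic gives a collision about $\sqrt k$ times the weight of an ordinary pair. Second, a Lipschitz extension needs a bound for \emph{all} pairs of typical datasets. A bound for neighboring pairs does not suffice, because a path between two typical datasets may leave the typical set. This is the gap in~\cite{CKMUZ20} that Narayanan identified and repaired for the quadratic statistic.

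\paragraph{Bounded Kernels via Hahn--Banach.} The acceptance probability of any test at density $1+v$ is a polynomial in $v$, whose coefficients are the Hoeffding kernels of the test. Only the action of the $r$th kernel on $V^{\otimes r}$ matters. Flatness tensorizes, so the Hahn--Banach theorem replaces this kernel by a \emph{bounded} one, at a cost of $(2\kappa)^r$. Since the $r$th term scales as the $r$th power of the signal, this costs only a factor $O(\kappa^2)$ in the sample size.

\paragraph{A Statistic That Bounds Its Own Sensitivity.} We evaluate each bounded kernel on the data and add weighted $L_p$ norms of all its partial evaluations. Inserting a point changes each term by an amount that is controlled by another term of the same sum. Thus the logarithm of the sum is insensitive to a random insertion, at \emph{every} dataset.

\paragraph{Finding a Path.} Erase any $s$ points from a random dataset. If a random insertion is harmful with probability $\beta$, then all $s$ erased points are harmful with probability at most $\beta^s$. For $\beta\ll1/n$ this survives a union bound over all sets of erased points. So some erased point can always be safely restored, and repeating this gives the missing path.

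\paragraph{Composite Nulls.} Here one statistic must be stable around many null distributions at once. We project the test linearly onto a space with bounded moments, and control all deletions at once by inclusion--exclusion.

\subsection{Related Work}

Minimax private testing of discrete distributions was developed in~\cite{CDK17,ASZ18,ADR18}, and the high-dimensional problems in~\cite{CKMUZ20,Nar22}. Simple hypotheses are characterized in~\cite{CKMSU19}. Recent work gives sharper results for simple and monotone-likelihood-ratio hypotheses~\cite{CPA26} and for e-values~\cite{JGBFR26}; the latter names composite hypotheses as a next step. Smith~\cite{Smi11} privatizes asymptotically normal statistics, and Chaudhuri et al.~\cite{CLPS24} privatize U-statistics. We know of no earlier characterization that covers arbitrary composite hypotheses in a high-dimensional model.

We use several known ideas. Lipschitz extensions entered privacy in~\cite{BBDS13,KNRS13}. Passing from robustness to privacy through the distance to a set of datasets goes back to~\cite{DL09}; see also~\cite{AUZ23,HKMN23}. Comparing two datasets through their common part is central to robust mean testing~\cite{Nar22,CHLLN23}. Weakened sensitivity conditions appear in concentration inequalities~\cite{Kut02,War16,NS17}, and controlling a polynomial through its partial derivatives is the idea behind~\cite{KV00}. Flatness is a version of the small-ball condition~\cite{Men15}.

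\section{Preliminaries}

The domain $\cX$ is a standard Borel space. Infima over Borel sets of datasets are universally measurable, which suffices below. Norms and inner products refer to $P$ or its powers unless another measure is named. We write $d_H$ for Hamming distance.

\subsection{Differential Privacy}

\begin{definition}[\cite{DMNS06}]
An algorithm $A$ is \emph{$\eps$-differentially private} ($\eps$-DP) if $\Pr[A(x)\in O]\le e^\eps\Pr[A(x')\in O]$ for all events $O$ and all $x,x'\in\cX^n$ with $d_H(x,x')\le1$.
\end{definition}

The \emph{global sensitivity} of $T:\cX^n\to\R$ is its Lipschitz constant with respect to $d_H$. If it is at most $\Delta$, then any function of $T(x)+\Lap(\Delta/\eps)$ is $\eps$-DP~\cite{DMNS06}.

We represent a non-private test by its probability $\phi:\cX^m\to[0,1]$ of outputting $1$, and we may assume that $\phi$ is symmetric. By majority vote, there is an absolute constant $L$ such that $(Lm,20t)$ is achievable whenever $(m,t)$ is. So requiring $t\ge20$ in \eqref{eq:nstar} changes $n^*$ by at most a constant factor.

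\subsection{Useful Facts on Moments}

Let $f$ be a function of independent random variables, and let $\E_i$ integrate out the $i$th one. The \emph{Hoeffding decomposition}~\cite{Hoe48} is the orthogonal sum $f=\sum_Sf_S$, where $f_S=\prod_{i\in S}(I-\E_i)\prod_{i\notin S}\E_i\,f$. If $f$ is a symmetric function of $m$ i.i.d.\ variables, then $f_S(x)=f_{|S|}(x_S)$ for symmetric \emph{Hoeffding kernels} $f_0,\dots,f_m$, and $\sum_r\binom mr\|f_r\|_2^2=\|f\|_2^2$.

\begin{fact}\label{fact:moment}
For $p\ge2$, we have $\|f\|_p^2\le\sum_S(p-1)^{|S|}\|f_S\|_p^2$.
\end{fact}
\begin{proof}
Every conditional expectation $\mathcal E$ satisfies $\|g\|_p^2\le\|\mathcal Eg\|_p^2+(p-1)\|g-\mathcal Eg\|_p^2$~\cite{RX16}. Apply this with $\mathcal E=\E_1,\E_2,\dots$ in turn.
\end{proof}

\begin{fact}[\cite{CW01}; \cite{OD14}, Chapter 9]\label{fact:poly}
There is an absolute constant $C_0\ge1$ with the following property. If $P$ is log-concave on $\R^d$ or uniform on $\{\pm1\}^d$, and $w$ is a polynomial of degree at most $j$, then $\|w\|_{2p}\le(C_0p)^j\|w\|_2$ for all $p\ge1$.
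\end{fact}

\section{From Typical Sensitivity to Global Sensitivity}

We allow datasets to contain an erasure symbol $\perp$. For $x\in\cX^n$ and $K\subseteq[n]$, let $x^K$ be $x$ with the entries in $K$ erased. If $z_j=\perp$, let $z^{j\leftarrow y}$ be $z$ with its $j$th entry set to $y$.

\begin{definition}
A function $T:(\cX\cup\{\perp\})^n\to\R$ has \emph{typical sensitivity $(\Delta,\beta)$ under $Q$} if, for every $z$ and every $j$ with $z_j=\perp$,
\[
\Pr_{y\sim Q}\big[\,|T(z^{j\leftarrow y})-T(z)|>\Delta\,\big]\le\beta .
\]
\end{definition}

\begin{theorem}\label{thm:typical}
For every $T$ and $\Delta>0$, there is a function $\hat T:\cX^n\to\R$ of global sensitivity at most $2\Delta$ with the following property. For every $Q$ under which $T$ has typical sensitivity $(\Delta,\beta)$,
\[
\Pr_{X\sim Q^n}[\hat T(X)\ne T(X)]\le(1+\beta)^n-1 .
\]
\end{theorem}
\begin{proof}
Let $\cG$ be the set of $x\in\cX^n$ such that every nonempty $K\subseteq[n]$ contains some $j$ with $|T(x^{K\setminus\{j\}})-T(x^K)|\le\Delta$. By induction on $|K|$, each $x\in\cG$ satisfies $|T(x)-T(x^K)|\le\Delta|K|$ for all $K$. If $x,x'\in\cG$ differ exactly on $K$, then $x^K=x'^K$, so $|T(x)-T(x')|\le2\Delta|K|$. Thus $T$ is $2\Delta$-Lipschitz on all pairs in $\cG$. Let
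\[
\hat T(x)=\inf_{x'\in\cG}\big(T(x')+2\Delta\,d_H(x,x')\big)
\]
be its McShane extension~\cite{McS34}, or let $\hat T=0$ if $\cG$ is empty.

Now let $X\sim Q^n$, fix a nonempty $K$, and condition on $X^K$. For $j\in K$, the event $|T(X^{K\setminus\{j\}})-T(X^K)|>\Delta$ depends only on $X_j$ and has probability at most $\beta$. These events are independent, so all of them occur with probability at most $\beta^{|K|}$. Summing over $K$ gives $\Pr[X\notin\cG]\le(1+\beta)^n-1$.
\end{proof}

\section{Identity Testing in Flat Models}

This section proves the following theorem.

\begin{theorem}\label{thm:main}
Let $V$ be $\kappa$-flat, and let $(m,t)$ be achievable for $\{P\}$ versus $\cQ$, with $t\ge2$. Suppose that every $Q\in\cQ$ has a density
\begin{equation}\label{eq:approx}
q=1+v+u,\qquad v\in V,\qquad\|u\|_2\le10^{-4}/(\kappa m).
\end{equation}
Then
\begin{equation}\label{eq:mainbound}
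\SC_\eps=O\Big(\kappa^2m\log(2\kappa m)+\frac\kappa\eps\sqrt{\frac mt}\Big).
\end{equation}
\end{theorem}

The upper bounds in Theorem~\ref{thm:intro-main} follow by taking $u=0$ and either a pair $(m,t)$ that nearly attains $n^*$, or $(m,t)=(O(\SC),20)$.

\subsection{Bounded Kernels}

A \emph{bounded kernel of order $r$} is a function $h:\cX^r\to[-1,1]$ whose integral against $P$ in any one variable is zero, for all values of the other variables.

\begin{lemma}\label{lem:HB}
If $V$ is $\kappa$-flat and $f\in L_2(P^r)$, then there is a bounded kernel $h$ such that
\[
\ip f{v^{\otimes r}}=(2\kappa)^r\|f\|_2\,\ip h{v^{\otimes r}}\qquad\text{for all }v\in V.
\]
\end{lemma}
\begin{proof}
We first show by induction that $\|g\|_2\le\kappa^r\|g\|_1$ for $g\in V^{\otimes r}$. Write $g=g(x,y)$ with $x\in\cX$ and $y\in\cX^{r-1}$. The induction hypothesis in $y$, Minkowski's integral inequality, and flatness in $x$ give
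\[
\|g\|_2\le\kappa^{r-1}\big\|\,\|g\|_{L_1(y)}\big\|_{L_2(x)}\le\kappa^{r-1}\big\|\,\|g\|_{L_2(x)}\big\|_{L_1(y)}\le\kappa^r\|g\|_1 .
\]
So $g\mapsto\ip fg$ has norm at most $\kappa^r\|f\|_2$ on the subspace $V^{\otimes r}$ of $L_1(P^r)$. By Hahn--Banach, it equals $g\mapsto\kappa^r\|f\|_2\ip{h'}g$ for a Borel function $h'$ with $|h'|\le1$ everywhere. Take $h=2^{-r}\prod_{i=1}^r(I-\E_i)h'$. This centering does not affect inner products with $v^{\otimes r}$, because $v$ has mean zero.
\end{proof}

For $1\le r\le m$, set
\[
\theta_r=\frac1{10\kappa}\sqrt{\frac{\max(r,t)}m}.
\]
An \emph{$(m,t)$-witness} is a family $(h_r)_{r\in I}$, where $I\subseteq[m]$ and $h_r$ is a nonzero bounded kernel of order $r$, with the following property. For each $Q\in\cQ$, with $v$ as in \eqref{eq:approx}, some $r\in I$ satisfies $|\ip{h_r}{v^{\otimes r}}|\ge\theta_r^r$.

\begin{lemma}\label{lem:witness}
Under the assumptions of Theorem~\ref{thm:main}, an $(m,t)$-witness exists.
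\end{lemma}
\begin{proof}
Let $\phi$ be a symmetric test achieving $(m,t)$, with Hoeffding kernels $\phi_r$ under $P$. Then $\phi_0\le e^{-t}$ and $\binom mr\|\phi_r\|_2^2\le\|\phi\|_2^2\le e^{-t}$. Let $h_r$ be the bounded kernel that Lemma~\ref{lem:HB} assigns to $\phi_r$.

Fix $Q\in\cQ$. We have $\|q^{\otimes m}-(1+v)^{\otimes m}\|_1\le(1+\|u\|_1)^m-1\le0.01$. Therefore
\[
\sum_{r=1}^m\binom mr\ip{\phi_r}{v^{\otimes r}}=\ip\phi{(1+v)^{\otimes m}}-\phi_0\ge1-2e^{-t}-0.01>\frac12 .
\]
Suppose that $|\ip{h_r}{v^{\otimes r}}|<\theta_r^r$ for all $r$. Since $\max(r,t)^r/r!\le e^{r+t}$, the left side is then at most
\[
e^{-t/2}\sum_{r\ge1}\frac{(2\kappa\theta_r\sqrt m)^r}{\sqrt{r!}}
=e^{-t/2}\sum_{r\ge1}5^{-r}\sqrt{\frac{\max(r,t)^r}{r!}}
\le\sum_{r\ge1}\Big(\frac{\sqrt e}5\Big)^r<\frac12,
\]
a contradiction. Discarding the kernels that vanish almost everywhere leaves a witness.
\end{proof}

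\subsection{A Private Algorithm}

\begin{proposition}\label{prop:tester}
Let $V$ be $\kappa$-flat and $1\le t\le m$. If \eqref{eq:approx} holds and an $(m,t)$-witness exists, then \eqref{eq:mainbound} holds.
\end{proposition}

Together with Lemma~\ref{lem:witness}, this proves Theorem~\ref{thm:main}. We now describe the tester. For a sample size $n$, put
\[
p=4\ln(30\kappa n),\qquad\gamma_r=\frac{\theta_r}{500},\qquad b_r=\lfloor n/r\rfloor,\qquad\Delta=\frac{6\cdot10^4\,\kappa}n\sqrt{\frac mt}.
\]
Choose $n$ so that $n\ge5\cdot10^7\kappa^2pm$ and $2\Delta/\eps\le1/10$. Some $n$ of the order \eqref{eq:mainbound} satisfies both conditions. We will use that
\begin{equation}\label{eq:params}
p\ge13,\qquad p/b_r\le\gamma_r^2\le1,\qquad\|u\|_2\le\gamma_r/2,\qquad\|q\|_2\le4\kappa .
\end{equation}
The second bound uses $b_r\ge n/(2r)$. The last holds because $\|v\|_2\le\kappa\|v\|_1\le\kappa(2+\|u\|_1)$.

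Fix $r\in I$, and fix $r$ disjoint blocks of $b_r$ positions each. For a dataset $z\in(\cX\cup\{\perp\})^n$, let $\hat P_i$ be $1/b_r$ times the sum of the point masses at the unerased entries of block $i$. For $R\subseteq[r]$, integrate the variables of $h_r$ outside $R$ against these measures:
\[
g_R(x_R)=\int h_r(x_1,\dots,x_r)\prod_{i\notin R}d\hat P_i(x_i).
\]
In particular $g_\emptyset$ is a number and $g_{[r]}=h_r$. Define
\begin{equation}\label{eq:stat}
N_r(z)=\sum_{R\subseteq[r]}\gamma_r^{|R|}\,\|g_R\|_{L_p(P^R)},\qquad
T(z)=\max_{r\in I}\ \frac1r\ln\frac{N_r(z)}{\gamma_r^r}.
\end{equation}
Since $h_r$ is nonzero, $N_r(z)>0$ for every $z$.

\begin{algo}[Private identity testing]\label{alg:main}
On input $X\in\cX^n$:
\begin{enumerate}
\item Let $\hat T$ be the function that Theorem~\ref{thm:typical} assigns to $T$ and $\Delta$.
\item Output $1$ if $\hat T(X)+\Lap(2\Delta/\eps)>5/2$, and output $0$ otherwise.
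\end{enumerate}
\end{algo}

The algorithm is $\eps$-DP because $\hat T$ has global sensitivity at most $2\Delta$. For utility, we first show that $\hat T$ usually equals $T$.

\begin{lemma}[Sensitivity of $T$]\label{lem:sens}
Under $P$ and under every $Q\in\cQ$, the statistic $T$ has typical sensitivity $(\Delta,\frac1{200n})$.
\end{lemma}
\begin{proof}
Fix $z$, a position $j$ with $z_j=\perp$, and $r\in I$. Write $b=b_r$ and $\gamma=\gamma_r$. If $j$ lies in none of the $r$ blocks, then $N_r$ does not depend on the $j$th entry. Otherwise let $j$ lie in block $i$. Inserting $y$ leaves $g_R$ unchanged if $i\in R$. If $i\notin R$, it adds $b^{-1}g_{R\cup\{i\}}(y,\cdot)$ to $g_R$. Hence $|N_r(z^{j\leftarrow y})-N_r(z)|\le G(y)/b$, where
\[
G(y)=\sum_{R\not\ni i}\gamma^{|R|}\,\|g_{R\cup\{i\}}(y,\cdot)\|_{L_p(P^R)} .
\]
By the triangle inequality and Fubini's theorem,
\[
\|G\|_{L_p(P)}\le\sum_{R\not\ni i}\gamma^{|R|}\|g_{R\cup\{i\}}\|_p\le N_r(z)/\gamma .
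\]
By Markov's inequality, outside a set of $y$ of $P$-measure at most $e^{-p}$, the relative change in $N_r$ is at most $e/(b\gamma)$. This is at most $1/2$, since $b\gamma\ge p/\gamma\ge13$. For such $y$, the change in $\frac1r\ln N_r$ is at most
\[
\frac{2e}{rb\gamma}\le\frac{4e}{n\gamma}\le\Delta .
\]
Taking a union over $r$, the set of $y$ that change $T$ by more than $\Delta$ has $P$-measure at most $me^{-p}\le1/(200n)$. By Cauchy--Schwarz, its $Q$-measure is at most $4\kappa\sqrt m\,e^{-p/2}\le1/(200n)$.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If $X\sim P^n$, then $T(X)<2$ with probability at least $0.99$.
\end{lemma}
\begin{proof}
Fix $r$, $R$ and $x_R$, and let $a=r-|R|$. Then $g_R(x_R)$ is an average of $b_r^a$ functions of the data, each bounded by $1$. They depend on distinct sets of $a$ samples, and each has mean zero in each of its samples. So they are the Hoeffding components of their sum. By Fact~\ref{fact:moment} and \eqref{eq:params}, the $L_p$ norm of $g_R(x_R)$ over the data is at most $(p/b_r)^{a/2}\le\gamma_r^a$.

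By Fubini's theorem and the triangle inequality, $(\E N_r(X)^p)^{1/p}\le(2\gamma_r)^r$. Thus, with probability at least $1-me^{-p}\ge0.99$, we have $N_r(X)\le e(2\gamma_r)^r$ for all $r$. In that case $T(X)\le1+\ln2<2$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $X\sim Q^n$ with $Q\in\cQ$, then $T(X)>3$ with probability at least $0.99$.
\end{lemma}
\begin{proof}
Choose $r$ with $|\ip{h_r}{v^{\otimes r}}|\ge\theta_r^r$, and write $b=b_r$ and $\gamma=\gamma_r$. Consider the independent random signed measures
\[
\xi_i=\hat P_i-(1+v)P=(\hat P_i-Q)+uP .
\]
Since $h_r$ integrates to zero against $P$ in each variable,
\begin{equation}\label{eq:expand}
\ip{h_r}{v^{\otimes r}}=\int h_r\prod_{i=1}^rd(\hat P_i-\xi_i)=\sum_{R\subseteq[r]}(-1)^{|R|}Y_R,
\qquad Y_R=\int g_R\prod_{i\in R}d\xi_i .
\end{equation}
For a fixed bounded function $g$ of one variable,
\[
\E\Big(\int g\,d\xi_i\Big)^2=\frac{\mathrm{Var}_Q(g)}b+\ip ug^2\le\int g^2\omega\,dP,\qquad\text{where }\omega=\frac qb+\|u\|_2^2 .
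\]
Let $s=p/(p-2)$. By interpolation, $\|q\|_s\le\|q\|_1^{1-4/p}\|q\|_2^{4/p}\le e$. So \eqref{eq:params} gives $\|\omega\|_s\le e/b+\gamma^2/4\le\gamma^2$.

Condition on the blocks outside $R$, which fixes $g_R$. Apply the one-variable bound to each $i\in R$ in turn, and then H\"older's inequality. This gives
\[
\E[Y_R^2\mid\text{blocks outside }R]\le\int g_R^2\,\omega^{\otimes R}\,dP^R\le\gamma^{2|R|}\|g_R\|_p^2 .
\]
By Markov's inequality and a union bound over the $2^r$ sets $R$, with probability at least $0.99$ we have $|Y_R|\le10\cdot2^r\gamma^{|R|}\|g_R\|_p$ for all $R$. Then \eqref{eq:expand} gives $\theta_r^r\le10\cdot2^rN_r(X)$. Hence $N_r(X)\ge(\theta_r/20)^r=(25\gamma)^r$, and $T(X)\ge\ln25>3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tester}]
By Lemma~\ref{lem:sens} and Theorem~\ref{thm:typical}, under either hypothesis $\hat T(X)=T(X)$ with probability at least $0.99$. The noise has magnitude above $1/2$ with probability at most $e^{-5}$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the algorithm errs with probability at most $0.03$.
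\end{proof}

\subsection{An Explicit Rate}

\begin{corollary}\label{cor:rate}
Let $V$ be $O(1)$-flat of dimension $D$, let $\alpha\in(0,1]$, and let $\cQ=\{Q\in\cM_V:\|Q-P\|_1\ge\alpha\}$. Then \eqref{eq:rate} holds.
\end{corollary}
\begin{proof}
Let $\Gamma=\sum_ig_iw_i$, where $w_1,\dots,w_D$ is an orthonormal basis of $V$ and the $g_i$ are independent standard Gaussians. For $r=2s$, put $f=\E[\Gamma^{\otimes r}]/(2s-1)!!$. Then $\ip f{v^{\otimes r}}=\|v\|_2^r$ for $v\in V$. With $\Gamma'$ an independent copy of $\Gamma$,
\[
\|f\|_2^2=\frac{\E\ip\Gamma{\Gamma'}^{2s}}{((2s-1)!!)^2}=\frac{D(D+2)\cdots(D+2s-2)}{(2s-1)!!}\le\big(2e(1+D/r)\big)^{r/2}.
\]
Every alternative has $\|v\|_2\ge\alpha$. So the bounded kernel $h$ from Lemma~\ref{lem:HB} satisfies
\[
|\ip h{v^{\otimes r}}|^{1/r}\ge\frac\alpha{4\kappa(1+D/r)^{1/4}} .
\]
Thus $h$ alone is an $(m,r)$-witness for $m=\lceil\sqrt{r(r+D)}/\alpha^2\rceil$. Proposition~\ref{prop:tester} gives
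\[
\SC_\eps=\tilde O\Big(\frac{\sqrt{r(r+D)}}{\alpha^2}+\frac{(1+D/r)^{1/4}}{\alpha\eps}\Big).
\]
Take $r$ to be the least even integer that is at least $\min\{D,(\alpha/\eps)^{4/3}D^{-1/3}\}$.
\end{proof}

\section{Composite Null Hypotheses}

We now allow both hypotheses to be composite. The distribution $P$ serves only as a reference measure.

\begin{theorem}\label{thm:composite}
Let $p\ge2$ and $\kappa,\Lambda\ge1$. Let $W$ be a finite-dimensional space of functions that contains the constants, with $\|w\|_{2p}\le\kappa\|w\|_2$ for all $w\in W$. Let $(m,t)$ be achievable, with $t\ge20$. Suppose that every $Q\in\cH_0\cup\cH_1$ has a density $q$ with
\[
\|q\|_2\le\Lambda,\qquad\|1/q\|_2\le\Lambda,\qquad\inf_{w\in W}\|q-w\|_4\le\frac1{6\kappa\sqrt{\Lambda m}} .
\]
Then, with $K=3\kappa^2\Lambda$,
\begin{equation}\label{eq:compbound}
\SC_\eps=O\bigg(pK^2m+\Big(\frac K\eps\sqrt{\frac mt}\Big)^{p/(p-1)}\bigg).
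\end{equation}
\end{theorem}

\subsection{Stability Under Deletions}

\begin{lemma}\label{lem:delete}
Let $p\ge2$, $K\ge1$ and $20\le t\le m$, and let $F:\cX^m\to\R$ be symmetric. Suppose that for each $b\in\{0,1\}$ and $Q\in\cH_b$, the Hoeffding kernels of $F-b$ under $Q$ satisfy
\begin{equation}\label{eq:kernels}
\|f_r\|_{L_p(Q^r)}\le2e^{-t/2}K^r\binom mr^{-1/2}\qquad(0\le r\le m).
\end{equation}
Then \eqref{eq:compbound} holds.
\end{lemma}
\begin{proof}
Let $k=\lceil6/\eps\rceil$, and let $n$ be the least integer with
\[
n\ge72pK^2m\qquad\text{and}\qquad n^{1-1/p}\ge12Kk\sqrt{m/t}.
\]
The tester uses $N=n+k\le2n$ samples, which is of the order \eqref{eq:compbound}. For $J\subseteq[N]$ of size $k$, let $U_J$ be the average of $F$ over all $m$-subsets of the samples outside $J$. We claim that if $X\sim Q^N$ with $Q\in\cH_b$, then
\begin{equation}\label{eq:stable}
\E\max_J|U_J-b|\le4\sqrt2\,e^{-t/4}<0.05 .
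\end{equation}

The Hoeffding decomposition and inclusion--exclusion give
\[
U_J-b=\sum_{r=0}^m\frac{\binom mr}{\binom nr}\sum_{\substack{|R|=r\\R\cap J=\emptyset}}f_r(X_R)
=\sum_{r=0}^m\frac{\binom mr}{\binom nr}\sum_{A\subseteq J}(-1)^{|A|}Y_{r,A},
\qquad Y_{r,A}=\sum_{\substack{A\subseteq R\subseteq[N]\\|R|=r}}f_r(X_R).
\]
Write $a=|A|$ and $c=r-a$. Applying Fact~\ref{fact:moment} conditionally on $X_A$ yields $\|Y_{r,A}\|_p\le(pN)^{c/2}\|f_r\|_p/\sqrt{c!}$, where the norms are taken under $Q$. There are at most $N^a$ sets $A$ of size $a$, so
\[
\E\max_{|A|=a}|Y_{r,A}|\le N^{a/p}\,\frac{(pN)^{c/2}}{\sqrt{c!}}\,\|f_r\|_p .
\]
Next, $\binom nr\ge(n/2)^r/r!$ and $r!\le2^ra!\,c!$. With $\lambda=3K\sqrt m/n$, assumption \eqref{eq:kernels} therefore gives
\[
\frac{\binom mr}{\binom nr}\|f_r\|_p\le2e^{-t/2}\lambda^r\sqrt{a!\,c!}\,.
\]
Each $J$ has at most $k^a/a!$ subsets of size $a$. Combining these bounds,
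\[
\E\max_J|U_J-b|\le2e^{-t/2}\sum_{a\ge0}\frac{(\lambda kN^{1/p})^a}{\sqrt{a!}}\ \sum_{c\ge0}\big(\lambda\sqrt{pN}\big)^c .
\]
By the choice of $n$, we have $\lambda\sqrt{pN}\le1/2$ and $\lambda kN^{1/p}\le\sqrt t/2$. By Cauchy--Schwarz, $\sum_ax^a/\sqrt{a!}\le\sqrt2\,e^{x^2}$. This proves \eqref{eq:stable}.

Let $\cG_b$ be the set of datasets with $\max_J|U_J-b|<1/2$. By \eqref{eq:stable}, a sample from $\cH_b$ lies in $\cG_b$ with probability at least $0.9$. Two datasets at distance at most $k$ have the same value of $U_J$ for some $J$, so $d_H(\cG_0,\cG_1)>k$. The tester outputs $1$ if $d_H(X,\cG_0)+\Lap(1/\eps)>k/2$. It is $\eps$-DP and errs with probability at most $0.1+e^{-3}$.
\end{proof}

\subsection{Projecting a Test}

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
Let $\phi$ be a symmetric test achieving $(m,t)$. Let $\Pi$ be the orthogonal projection of $L_2(P)$ onto $W$, and put $F=\Pi^{\otimes m}\phi$. We verify \eqref{eq:kernels} for a fixed $Q\in\cH_b$.

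We begin with one variable. For $g\in L_2(Q)$ bounded and $w\in W$, two applications of Cauchy--Schwarz give
\[
|\ip wg|\le\|g\|_{L_2(Q)}\Big(\int w^2q^{-1}\,dP\Big)^{1/2}\le\sqrt\Lambda\,\|w\|_4\,\|g\|_{L_2(Q)} .
\]
Hence $\|\Pi g\|_2\le\kappa\sqrt\Lambda\,\|g\|_{L_2(Q)}$, and
\[
\|\Pi g\|_{L_p(Q)}\le\Lambda^{1/p}\|\Pi g\|_{2p}\le\kappa^2\Lambda\,\|g\|_{L_2(Q)} .
\]
So $A=(I-\E_Q)\Pi$ has norm at most $2\kappa^2\Lambda$ from $L_2(Q)$ to $L_p(Q)$. Since $p\ge2$, Minkowski's integral inequality shows that $A^{\otimes r}$ has norm at most $(2\kappa^2\Lambda)^r$ from $L_2(Q^r)$ to $L_p(Q^r)$.

Let $u=q-\Pi q$ and $\eta(g)=\ip ug$, so that $\E_Q\Pi=\E_Q-\eta$. For every $w\in W$ we have $u=(I-\Pi)(q-w)$, so $\|u\|_4\le(1+\kappa)\|q-w\|_4$. By the first display, with $u$ in place of $w$, the functional $\eta$ has norm at most $\delta=1/(3\sqrt m)$ on $L_2(Q)$. Both $A$ and $\eta$ vanish on constants.

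Now let $g=\phi-b$, with Hoeffding components $g_S$ under $Q$. Since $\E_Qg^2\le e^{-t}$, symmetry gives $\|g_S\|_{L_2(Q^m)}\le e^{-t/2}\binom m{|S|}^{-1/2}$. As $F-b=\Pi^{\otimes m}g$, its $r$th Hoeffding kernel is
\[
f_r=\big(A^{\otimes r}\otimes(\E_Q-\eta)^{\otimes(m-r)}\big)g=\sum_{S\supseteq[r]}\big(A^{\otimes r}\otimes(-\eta)^{\otimes(S\setminus[r])}\big)g_S .
\]
We use the identity $\binom m{r+j}\binom{r+j}r=\binom mr\binom{m-r}j$, together with $\binom{r+j}r\le2^{r+j}$ and $\binom{m-r}j\le m^j$. This gives
\begin{align*}
\|f_r\|_{L_p(Q^r)}&\le(2\kappa^2\Lambda)^re^{-t/2}\sum_{j=0}^{m-r}\binom{m-r}j\delta^j\binom m{r+j}^{-1/2}\\
&\le(2\sqrt2\,\kappa^2\Lambda)^re^{-t/2}\binom mr^{-1/2}\sum_{j\ge0}\big(\delta\sqrt{2m}\big)^j .
\end{align*}
The last sum is at most $2$, so \eqref{eq:kernels} holds and Lemma~\ref{lem:delete} applies.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:intro-tilts}]
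Let $\alpha\le1/8$, and let $q=e^f$ be an $(\ell,\alpha)$-tilt. Then $\|q\|_2,\|1/q\|_2\le2$. Also $\E|f|^{4j}\le2\alpha^{4j}(4j)!\le2(4\alpha)^{4j}(j!)^4$. Therefore
\[
\Big\|q-\sum_{j\le J}f^j/j!\Big\|_4\le2^{1/4}\sum_{j>J}(4\alpha)^j\le2(4\alpha)^J .
\]
So $q$ is within $2(4\alpha)^J$ of the space $W$ of polynomials of degree at most $\ell J$. By convexity, this bound and the bounds on $\|q\|_2$ and $\|1/q\|_2$ also hold for mixtures.

Choose $p\ge2$ with $p/(p-1)\le1+\zeta/2$, and put $B=(C_0p)^\ell$. By Fact~\ref{fact:poly}, $W$ satisfies the moment condition with $\kappa=B^J$. Choose $\alpha$ so small that $\ln(1/(4\alpha B))\ge(20/\zeta)\ln B$.

Take an achievable pair $(m,t)$ with $t\ge20$ and $m+\eps^{-1}\sqrt{m/t}=O(n^*)$. Let $J$ be the least integer with $(4\alpha B)^J\le1/(17\sqrt m)$. Then Theorem~\ref{thm:composite} applies with $\Lambda=2$ and $\kappa\le B(17\sqrt m)^{\zeta/20}$. Thus $K^2=O_{\ell,\zeta}(m^{\zeta/10})$, and \eqref{eq:compbound} is $O_{\ell,\zeta}((n^*)^{1+\zeta})$.
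\end{proof}

\section{Product Distributions and Graphical Models}

In this section we prove the upper bounds in Theorem~\ref{thm:intro-graph}. Constants may depend on $\tau,\rho,\ell$. Fix an achievable pair $(m,t)$ with $t\ge20$ and $m+\eps^{-1}\sqrt{m/t}=O(n^*)$. Since $t\le m$, we also have $1/\eps=O(n^*)$.

\subsection{Product Distributions}

Let $\phi$ achieve $(m,t)$, viewed as a function of an $m\times d$ matrix. Put $p=2+\ln(m/\eps)$, $L=\lceil p/\tau\rceil$ and $M=Lm$. Given an $M\times d$ matrix, choose $m$ distinct entries in random order from each column, independently across columns. Let $F$ be the expected value of $\phi$ on the resulting $m\times d$ matrix. Then $F$ is symmetric in the $M$ rows and does not depend on the unknown distribution.

\begin{lemma}
The function $F$ satisfies \eqref{eq:kernels} with $K=1$ and with $M$ in place of $m$.
\end{lemma}
\begin{proof}
Fix $Q\in\cH_b$. Let $\chi_{ij}$ be entry $(i,j)$, standardized under $Q$, so that $\chi_{ij}^2\le1/\tau$. The products $\chi_S$ over sets $S$ of entries form an orthonormal basis. Write $\phi-b=\sum_S\hat g(S)\chi_S$, where $\sum_S\hat g(S)^2\le e^{-t}$, and $F-b=\sum_Sc(S)\chi_S$.

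Say that a set of entries has \emph{type} $a=(a_1,\dots,a_d)$ if it has $a_j$ entries in column $j$. The random choice maps a set of type $a$ to a uniformly random set of type $a$. So if $S$ has type $a$, then $c(S)$ is $\prod_j\binom M{a_j}^{-1}$ times the sum of $\hat g$ over the sets of type $a$. By Cauchy--Schwarz,
\[
\sum_{S\text{ of type }a}c(S)^2\le\prod_j\frac{\binom m{a_j}}{\binom M{a_j}}\sum_{S\text{ of type }a}\hat g(S)^2\le L^{-\sum_ja_j}\sum_{S\text{ of type }a}\hat g(S)^2 .
\]
Hence $\sum_SL^{|S|}c(S)^2\le e^{-t}$.

The kernel $f_r$ consists of the terms whose set of occupied rows is exactly $[r]$. Apply Fact~\ref{fact:moment} with the individual entries as variables, and then use symmetry among the $\binom Mr$ sets of $r$ rows:
\[
\|f_r\|_{L_p(Q^r)}^2\le\sum_{S\text{ with rows }[r]}(p/\tau)^{|S|}c(S)^2\le e^{-t}\binom Mr^{-1}.\qedhere
\]
\end{proof}

Our choice of $p$ ensures that $(\eps^{-1}\sqrt{M/t})^{1/(p-1)}=O(1)$. Lemma~\ref{lem:delete} now gives
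\[
\SC_\eps=O\big(p^2m+\eps^{-1}\sqrt{pm/t}\big)=O\big(n^*\log^2(2n^*)\big).
\]

\subsection{Reducing Graphical Models to Product Distributions}

Let $\partial j$ denote the parents of $j$ in family (b), and the neighbors of $j$ in family (c). A \emph{cell} is a pair $(j,a)$ with $a\in\{\pm1\}^{\partial j}$. For $Q$ in the family, let $\bar Q$ be the product distribution with one bit per cell, where bit $(j,a)$ has the law of $x_j$ given $x_{\partial j}=a$. Then $\bar Q$ belongs to family (a), in dimension at most $2^\ell d$. We compare the original problem with the problem of testing the images $\bar\cH_0,\bar\cH_1$ of the hypotheses.

For family (c), Glauber dynamics resamples each site at rate one. The log-Sobolev assumption is that $\rho\,\mathrm{Ent}_Q(f^2)\le\sum_j\E_Q\mathrm{Var}_Q(f\mid x_{-j})$ for all $f$. We use the following consequence~\cite{DS96}. From any starting state, after time
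\[
s=O\big(\rho^{-1}(\log\log(e/\min\nolimits_xQ(x))+\log(2m))\big),
\]
the law of the chain is pointwise at most $(1+1/m)Q$. Since $Q(x)\ge\tau^d$, we may take $s=O(\log(2dm))$.

\begin{lemma}\label{lem:to}
The pair $(m',t/2)$ is achievable for $\bar\cH_0$ versus $\bar\cH_1$, for some $m'=O(m\log(2dm))$.
\end{lemma}
\begin{proof}
In family (b), one sample of $\bar Q$ yields one sample of $Q$: go through the vertices in topological order, and read the cell selected by the parents' values.

In family (c), run $m$ independent Glauber chains for time $s$. To perform the $i$th update of site $j$, counted over all chains, read the cell selected by the current neighbors of $j$ in the $i$th sample of $\bar Q$. This bit is independent of all bits read so far, so the simulation is exact. The number of updates of each site is Poisson with mean $ms$. By a Chernoff bound, $m'=\lceil2ms+t+\ln d\rceil$ samples suffice except with probability $e^{-t}$. Running the original test on the final states has error at most $(1+1/m)^me^{-t}+e^{-t}\le e^{-t/2}$.
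\end{proof}

\begin{lemma}\label{lem:from}
If $\bar\cH_0$ versus $\bar\cH_1$ has an $\eps$-DP tester with $n$ samples, then $\cH_0$ versus $\cH_1$ has one with $O(n\log(2dn))$ samples.
\end{lemma}
\begin{proof}
By a majority vote over disjoint sets of samples, we may assume that the tester has error at most $1/4$. We build each of its inputs from a separate group of records. Changing one record then changes only one input, so privacy is preserved.

In family (b), take a batch of $L$ records. Set bit $(j,a)$ to the $j$th coordinate of the first record with $x_{\partial j}=a$. In family (c), properly color the graph with $\ell+1$ colors and do the same, using a separate batch for each color. If no suitable record exists, use a default value.

Consider the ideal procedure that replaces each default value with a fresh bit of the correct law. Its output has law exactly $\bar Q$. In family (b), this follows by conditioning on all coordinates before $j$ in topological order: different cells of $j$ read different records. In family (c), it follows by conditioning, within each batch, on all coordinates outside the corresponding color class.

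Each record has $x_{\partial j}=a$ with probability at least $\tau^\ell$. So the real and ideal procedures differ on some input with probability at most $n2^\ell d\,e^{-L\tau^\ell}$. This is below $0.01$ for a suitable $L=O(\log(2dn))$.
\end{proof}

By Lemma~\ref{lem:to}, the benchmark of the product problem is $O(n^*\log(2dn^*))$. The bound for family (a), followed by Lemma~\ref{lem:from}, gives $\SC_\eps=O(n^*\log^4(2dn^*))$.

\section{Lower Bounds}

The lower bounds in Theorems~\ref{thm:intro-main}, \ref{thm:intro-tilts} and~\ref{thm:intro-graph} all come from the following standard concentration argument, which needs no assumption on the hypotheses.

\begin{theorem}\label{thm:lower}
For all nonempty $\cH_0,\cH_1$ and all $\eps\in(0,1]$, we have $\SC_\eps\ge n^*/6$.
\end{theorem}
\begin{proof}
Let $g(x)$ be the probability that an $\eps$-DP tester with $n$ samples outputs $1$ on $x$. Then $g$ has global sensitivity at most $1-e^{-\eps}\le\eps$. Its mean is at most $1/3$ under $\cH_0$ and at least $2/3$ under $\cH_1$. In particular $n\eps\ge1/3$.

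By McDiarmid's inequality~\cite{McD89}, the test that outputs $1$ when $g(X)>1/2$ has error at most $e^{-t_0}$, where $t_0=1/(18n\eps^2)\le n$. The original tester has error at most $1/3<e^{-1}$. So $(n,\max(1,t_0))$ is achievable, and
\[
n^*\le n+\eps^{-1}\sqrt{n/t_0}=(1+\sqrt{18})\,n\le6n.\qedhere
\]
\end{proof}

It remains to show that flatness is necessary.

\begin{proof}[Proof of Theorem~\ref{thm:intro-iff}]
Take a nonzero $v\in V$, scaled so that $\|v\|_\infty\le1/2$, and let $Q=(1+v)P$. The squared Hellinger distance between $P$ and $Q$ is $\Theta(\|v\|_2^2)$, so $\SC=O(\|v\|_2^{-2})$.

Samples of size $n$ from $P$ and $Q$ can be coupled at expected Hamming distance $n\|v\|_1/2$. The function $g$ in the previous proof is $\eps$-Lipschitz, so $\SC_\eps\ge2/(3\eps\|v\|_1)$. Insert both bounds into the hypothesis, multiply by $\eps$, and let $\eps\to0$. This yields $\|v\|_2=O(K\|v\|_1)$. The bound for composite alternatives follows from Theorem~\ref{thm:intro-main}.
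\end{proof}

The benchmark $n^*$ is not the answer for every problem. To test $\mathrm{Ber}(0)$ against $\mathrm{Ber}(1/n)$, the same coupling shows that $\Omega(n/\eps)$ samples are needed, whereas $n^*=O(n+\sqrt n/\eps)$. A characterization covering all composite problems would have to account for such rare events, and we do not have one. We also leave open whether flatness can replace the higher-moment condition in Theorem~\ref{thm:composite}, and for which problems our bounds can be attained in polynomial time.

\begin{thebibliography}{99}
\small
\bibitem{ASZ18} J.~Acharya, Z.~Sun, and H.~Zhang. Differentially private testing of identity and closeness of discrete distributions. In \emph{NeurIPS}, 2018.
\bibitem{ADR18} M.~Aliakbarpour, I.~Diakonikolas, and R.~Rubinfeld. Differentially private identity and equivalence testing of discrete distributions. In \emph{ICML}, 2018.
\bibitem{AUZ23} H.~Asi, J.~Ullman, and L.~Zakynthinou. From robustness to privacy and back. In \emph{ICML}, 2023.
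\bibitem{BBDS13} J.~Blocki, A.~Blum, A.~Datta, and O.~Sheffet. Differentially private data analysis of social networks via restricted sensitivity. In \emph{ITCS}, 2013.
\bibitem{CDK17} B.~Cai, C.~Daskalakis, and G.~Kamath. Priv'IT: Private and sample efficient identity testing. In \emph{ICML}, 2017.
\bibitem{CHLLN23} C.~L. Canonne, S.~B. Hopkins, J.~Li, A.~Liu, and S.~Narayanan. The full landscape of robust mean testing: Sharp separations between oblivious and adaptive contamination. In \emph{FOCS}, 2023.
\bibitem{CKMSU19} C.~L. Canonne, G.~Kamath, A.~McMillan, A.~Smith, and J.~Ullman. The structure of optimal private tests for simple hypotheses. In \emph{STOC}, 2019.
\bibitem{CKMUZ20} C.~L. Canonne, G.~Kamath, A.~McMillan, J.~Ullman, and L.~Zakynthinou. Private identity testing for high-dimensional distributions. In \emph{NeurIPS}, 2020.
\bibitem{CW01} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.}, 8, 2001.
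\bibitem{CLPS24} K.~Chaudhuri, P.-L. Loh, S.~Pandey, and P.~Sarkar. On differentially private U statistics. arXiv:2407.04945, 2024.
\bibitem{CPA26} Y.-W. Chen, R.~Pasupathy, and J.~Awan. Near-optimal private tests for simple and MLR hypotheses. arXiv:2601.21959, 2026.
\bibitem{DS96} P.~Diaconis and L.~Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.}, 6, 1996.
\bibitem{DL09} C.~Dwork and J.~Lei. Differential privacy and robust statistics. In \emph{STOC}, 2009.
\bibitem{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.
\bibitem{Hoe48} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.}, 19, 1948.
\bibitem{HKMN23} S.~B. Hopkins, G.~Kamath, M.~Majid, and S.~Narayanan. Robustness implies privacy in statistical estimation. In \emph{STOC}, 2023.
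\bibitem{JGBFR26} B.~Jacobsen, T.~Gonzalez, G.~Brown, K.~Fawaz, and A.~Ramdas. Optimal rates for differentially private hypothesis testing with e-values. arXiv:2605.28952, 2026.
\bibitem{Kas77} B.~S. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 41, 1977.
\bibitem{KNRS13} S.~P. Kasiviswanathan, K.~Nissim, S.~Raskhodnikova, and A.~Smith. Analyzing graphs with node differential privacy. In \emph{TCC}, 2013.
\bibitem{KV00} J.~H. Kim and V.~H. Vu. Concentration of multivariate polynomials and its applications. \emph{Combinatorica}, 20, 2000.
\bibitem{Kut02} S.~Kutin. Extensions to McDiarmid's inequality when differences are bounded with high probability. Technical report, University of Chicago, 2002.
\bibitem{McD89} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.
\bibitem{McS34} E.~J. McShane. Extension of range of functions. \emph{Bull. Amer. Math. Soc.}, 40, 1934.
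\bibitem{Men15} S.~Mendelson. Learning without concentration. \emph{J. ACM}, 62, 2015.
\bibitem{Nar22} S.~Narayanan. Private high-dimensional hypothesis testing. In \emph{COLT}, 2022.
\bibitem{NRS07} K.~Nissim, S.~Raskhodnikova, and A.~Smith. Smooth sensitivity and sampling in private data analysis. In \emph{STOC}, 2007.
\bibitem{NS17} K.~Nissim and U.~Stemmer. Concentration bounds for high sensitivity functions through differential privacy. arXiv:1703.01970, 2017.
\bibitem{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{RX16} \'E.~Ricard and Q.~Xu. A noncommutative martingale convexity inequality. \emph{Ann. Probab.}, 44, 2016.
\bibitem{Smi11} A.~Smith. Privacy-preserving statistical estimation with optimal convergence rates. In \emph{STOC}, 2011.
\bibitem{War16} L.~Warnke. On the method of typical bounded differences. \emph{Combin. Probab. Comput.}, 25, 2016.
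\end{thebibliography}

\end{document}
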